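\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\oC{\widehat{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\cB{{\mathcal B}}
\newcommand\iu{{\mathbf i}}
\newcommand\Om{\Omega}
\newcommand\eps{\epsilon}
\newcommand\sub{\subseteq}
\newcommand\dist{\operatorname{dist}}
\newcommand\ind{\operatorname{ind}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Smoothness of maps between relative Schottky sets]{Smoothness of quasisymmetric maps between relative Schottky sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
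A relative Schottky set is obtained from a plane region by removing open round disks with pairwise disjoint closures. Merenkov showed that an orientation-preserving quasisymmetric map between such sets of area zero in Jordan regions has a locally Lipschitz complex derivative, and conjectured that it has derivatives of all orders. We disprove this conjecture and find the optimal regularity. The map is always of class $C^2$, its second derivative can violate any prescribed modulus of continuity, and it is of class $C^3$ only if it is a M\"obius transformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\noindent
Let $\Om\sub\C$ be a region, and let $B_i$, $i\in I$, be open round disks whose closures are pairwise disjoint and contained in $\Om$. Then
\begin{equation}\label{eq:S}
S=\Om\setminus\bigcup_{i\in I}B_i
\end{equation}
is called a {\em relative Schottky set} in $\Om$. A typical example is the part of a round Sierpi\'nski carpet enclosed by a Jordan curve in the carpet that avoids the peripheral circles.

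A quasisymmetric map between two round carpets of area zero is a M\"obius transformation \cite{BKM}. For relative Schottky sets this is false, and the resulting maps are of interest in their own right. Bonk's uniformization theorem \cite{Bo} turns local quasisymmetries of many carpets into maps of this kind, and their differentiability underlies rigidity theorems for group boundaries, Julia sets, and self-similar carpets \cite{Me14a,Me14b,BLM,WW}. This leads to the question of how smooth they are.

The {\em derivative} of a function $f\colon S\to\C$ at $p\in S$ is
\[
f'(p)=\lim_{z\in S,\ z\to p}\frac{f(z)-f(p)}{z-p},
\]
if the limit exists. Higher derivatives are defined by iteration, and $f$ is of {\em class $C^n$} if its first $n$ derivatives exist and are continuous on $S$.

Merenkov \cite{Me12} proved that an orientation-preserving quasisymmetric map between relative Schottky sets of area zero in Jordan regions has a nowhere vanishing and locally Lipschitz derivative. To our knowledge this is the strongest regularity statement available so far. In the same paper he conjectured that such maps, in arbitrary regions, have derivatives of all orders. Our first result gives the second derivative.

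\begin{theorem}\label{thm:C2}
Let $f\colon S\to\widetilde S$ be an orientation-preserving quasisymmetric homeomorphism between relative Schottky sets, and suppose that $S$ has area zero. Then $f$ is of class $C^2$.
\end{theorem}

We will prove a more general statement (Theorem~\ref{thm:main}). It allows $S$ to have positive area, provided $f$ is the restriction of a quasiconformal map that is conformal almost everywhere on $S$.

The conjecture fails at the next order, and it does so for every non-trivial map.

\begin{theorem}\label{thm:C3}
If a map as in Theorem~\ref{thm:C2} is of class $C^3$, then it is the restriction of a M\"obius transformation.
\end{theorem}

\begin{corollary}\label{cor:false}
Every relative Schottky set of area zero in a Jordan region admits an orientation-preserving quasisymmetric map onto a relative Schottky set that is not of class $C^3$.
\end{corollary}

One could still hope that $f''$ is H\"older continuous. The following theorem shows that the conclusion of Theorem~\ref{thm:C2} cannot be improved in any such way.

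\begin{theorem}\label{thm:sharp}
Let $\omega\colon(0,\infty)\to(0,\infty)$ be non-decreasing with $\omega(t)\to0$ as $t\to0$. Then there exist a relative Schottky set $S$ of area zero in the unit disk and a map $f$ on $S$ as in Theorem~\ref{thm:C2} such that
\[
\sup_{x,y\in\beta,\ x\ne y}\frac{|f''(x)-f''(y)|}{\omega(|x-y|)}=\infty
\]
for every non-degenerate subarc $\beta$ of every circle $\partial B_i$.
\end{theorem}

These examples contain pairs of disks that nearly touch. We do not determine the best modulus of continuity of $f''$ when the disks are uniformly relatively separated.

Let us describe how Theorem~\ref{thm:C2} is proved. Assume that $f(0)=0$ and $f'(0)=1$. The function $g(z)=1/f(z)-1/z$ is bounded near $0$, and the heart of the matter is to surround $0$ by small loops on which $g$ is nearly constant. A count of fixed points then controls the second divided differences of $f$ near $0$. This use of the fixed point index goes back to He and Schramm \cite{HS93,HS96}, who obtained $C^2$-convergence of circle packings by comparison with M\"obius transformations at three points. The index is also the main tool in \cite{Me12}.

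A classical length-area argument cannot produce the loops, since $S$ has no area. We use the idea behind the proof in \cite{Bo}, which builds on Schramm's transboundary extremal length \cite{Sch}. Paths may run through the disks, and each disk carries a weight. The estimates then break down only for disks that form a {\em bridge} across a thick annulus. As observed in \cite[Sect.~8]{Bo}, there are at most two of these.

Our weights come from the map itself: the square of the weight of $B_i$ is the signed area enclosed by the curve $g(\partial B_i)$. The positivity of such areas is classical in uniqueness proofs for circle domains (see \cite{Sh}). We show that the total mass is finite, and that the weights control the oscillation of $g$ on all circles except those of bridges. Since the disks do not touch, there are arbitrarily small scales with at most one bridge. This last bridge is removed by a reflection, a device used for a different purpose by Ntalampekos \cite{Nt}. On the other hand, two bridges can persist over an arbitrarily long range of scales, and this is the source of the examples in Theorem~\ref{thm:sharp}.

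Sections~\ref{s:not} and~\ref{s:qc} contain preliminaries. In Section~\ref{s:index} we set up the index and recover the Lipschitz continuity of $f'$ in the generality that we need. The mass distribution is constructed in Section~\ref{s:mass}, and Theorem~\ref{thm:C2} is proved in Section~\ref{s:proof}. Theorem~\ref{thm:C3} and its corollary are treated in Section~\ref{s:three}, and Theorem~\ref{thm:sharp} in Section~\ref{s:necks}.

\section{Notation and terminology}\label{s:not}

\noindent
We write $B(x,r)$ for the open Euclidean disk, $\D=B(0,1)$, $\iu$ for the imaginary unit, and $m_2$ for Lebesgue measure. M\"obius transformations and quasiconformal maps preserve orientation. A homeomorphism $f$ between subsets of $\C$ is {\em quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\eta\biggl(\frac{|x-y|}{|x-z|}\biggr)
\]
for all distinct $x,y,z$. The divided differences of a function $f$ at distinct points are
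\[
f[x,y]=\frac{f(x)-f(y)}{x-y},\qquad f[x,y,z]=\frac{f[x,y]-f[x,z]}{y-z}.
\]

Let $S$ be as in \eqref{eq:S}. We call the disks $B_i$ the {\em holes} of $S$ and their boundaries the {\em peripheral circles}. A point of $S$ is {\em buried} if it lies on no peripheral circle. A compact set meets only finitely many holes whose radius exceeds a given positive number. Every small circle centered at a point of $S$ meets $S$, so $S$ has no isolated points.

If $x,y\in S$ and $[x,y]\sub\Om$, we can replace each chord of a hole on this segment by the shorter circular arc. This gives a path in $S$ from $x$ to $y$ of length at most $\frac\pi2|x-y|$. A function $h$ of class $C^1$ is Lipschitz along each rectifiable path $\gamma$ in $S$, and its increment along $\gamma$ is $\int_\gamma h'\,dz$.

Modifying polygonal paths in the same way, we see that $S$ and the sets $S\setminus\partial B_i$ are connected. A Jordan curve in $S$ that is not a peripheral circle has points of $S$ on both sides. Hence a homeomorphism between relative Schottky sets induces a bijection of the peripheral circles. It is {\em orientation-preserving} if it respects the counterclockwise orientation on each of them.

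Let $G\sub\C$ be bounded and open, and let $h\colon\partial G\to\C\setminus\{0\}$ be continuous. We denote by $\deg(h,G)$ the Brouwer degree at $0$ of any continuous extension of $h$ to $\overline G$. It is invariant under homotopies of non-vanishing boundary values, is additive in $G$, and satisfies $\deg(h_1h_2,G)=\deg(h_1,G)+\deg(h_2,G)$.

A bounded open set $G$ is {\em admissible} for $S$ if $\overline G\sub\Om$ and $\partial G\sub S$. Each hole then lies in $G$ or is disjoint from it. If $\overline B(x,s)\sub\Om$, then
\[
G(x,s)=B(x,s)\setminus\bigcup\{\overline B_i: B_i\cap\partial B(x,s)\ne\emptyset\}
\]
is admissible, and it contains $x$ if $x$ is buried. So a buried point has arbitrarily small admissible neighborhoods.

\section{Quasiconformal maps and Schottky sets}\label{s:qc}

\noindent
Let $S$ and $\widetilde S$ be relative Schottky sets in $\Om$ and $\widetilde\Om$. In this paper a {\em Schottky map} $f\colon S\to\widetilde S$ is the restriction of a quasiconformal homeomorphism $F\colon\Om\to\widetilde\Om$ such that $F(S)=\widetilde S$ and $\bar\partial F=0$ almost everywhere on $S$. The letter $F$ will denote such an extension. (The term is defined somewhat differently in \cite{Me14b}.)

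The next lemma is a local version of \cite[Prop.~5.1]{Bo}.

\begin{lemma}\label{lem:ext}
Every map $f$ as in Theorem~\ref{thm:C2} is a Schottky map.
\end{lemma}

\begin{proof}
By the Beurling--Ahlfors theorem, the maps $f|\partial B_i$ extend to uniformly quasisymmetric maps between the corresponding closed holes (see \cite[Prop.~5.3]{Bo}). We obtain a bijection $F\colon\Om\to\widetilde\Om$. The implicit constants below depend only on the distortion function of $f$.

Let $x\in S$, let $B$ be a hole, and let $u$ be the point of $\partial B$ closest to $x$. By quasisymmetry $|f(u)-f(x)|\lesssim\dist(f(x),F(B))$, and so
\begin{equation}\label{eq:split}
|F(y)-F(x)|\simeq|F(y)-F(u)|+|f(u)-f(x)|\quad\text{for } y\in\overline B.
\end{equation}
Fix $r>0$. We claim that these quantities are comparable for all $y\in\overline B$ with $|y-x|=r$. If $|u-x|\le r/2$, this holds because $|y-u|\simeq r$. Otherwise, choose $v\in\partial B$ with $|v-u|=|y-u|\le2r$. Then
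\[
|F(y)-F(u)|\lesssim|f(v)-f(u)|\lesssim|f(x)-f(u)|,
\]
and the claim follows from \eqref{eq:split}.

If the circle $\partial B(x,r)$ meets $B$, it also meets $\partial B\sub S$. Hence for small $r$ the distances $|F(y)-F(x)|$ are comparable for all $y\in\partial B(x,r)$. It follows that $F$ is continuous, hence a homeomorphism, and has uniformly bounded linear dilatation at every point. So $F$ is quasiconformal. The condition on $\bar\partial F$ is vacuous.
\end{proof}

We need two known results. In both, $\cB$ is a countable family of pairwise disjoint open round disks in $\oC$ with distinct boundaries, and $T_\cB$ is the complement of their union. The disks may touch.

\begin{proposition}\label{prop:deform}
Let $\mu$ be measurable on $T_\cB$ with $\|\mu\|_\infty\le k<1$. Then there is a $\frac{1+k}{1-k}$-quasiconformal homeomorphism of $\oC$ with Beltrami coefficient $\mu$ almost everywhere on $T_\cB$ that maps each $B\in\cB$ onto a round disk and conjugates the reflection in $\partial B$ to the reflection in the image circle. Its values at three points can be prescribed.
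\end{proposition}

This is Sibner's construction \cite{Si}; see also \cite{BKM}. One spreads $\mu$ by the group generated by the reflections, sets it equal to $0$ elsewhere, and solves the Beltrami equation. The solution conjugates each reflection to an anticonformal involution with a curve of fixed points, that is, to a reflection.

\begin{theorem}\label{thm:rigid}
Let $\Phi$ be a quasiconformal homeomorphism of $\oC$ that maps each $B\in\cB$ onto a round disk and is conformal almost everywhere on $T_\cB$. Then $\Phi$ agrees with a M\"obius transformation on $T_\cB$.
\end{theorem}

For two or more disks this is the uniqueness part of \cite[Thm.~1.1]{Nt}, which extends \cite[Thm.~1.1]{BKM}. For fewer disks it follows from Weyl's lemma and reflection.

\begin{lemma}\label{lem:approx}
Let $f$ be a Schottky map on $S$, and let $G$ be admissible. Then there are finite families $\cB_n$ of holes in $G$ and quasiconformal homeomorphisms $F_n$ of $\oC$, finite on $\overline G$, such that $F_n$ maps each disk in $\cB_n$ onto a round disk, $F_n$ is holomorphic on $G\setminus\bigcup_{B\in\cB_n}\overline B$, and $F_n\to f$ uniformly on $S\cap\overline G$.
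\end{lemma}

\begin{proof}
The restriction of a quasiconformal map to a compact subset of its domain extends to a quasiconformal homeomorphism of $\oC$ \cite[Ch.~II, Thm.~8.1]{LV}. Let $\Phi$ be such an extension of $F|\overline G$. Let $\mu$ be its Beltrami coefficient outside $G$, and put $\mu=0$ on $G$. Exhaust the family $\cB$ of holes in $G$ by finite families $\cB_n$, and let $F_n$ be given by Proposition~\ref{prop:deform} for $\cB_n$ and $\mu$. Normalize $F_n$ to agree with $\Phi$ at three fixed points of $T_\cB$, one of which is $\Phi^{-1}(\infty)$.

The maps $F_n$ form a normal family. Every sublimit $F_\infty$ is quasiconformal and maps each disk in $\cB$ onto a round disk. Since the derivatives converge weakly, $F_\infty$ has Beltrami coefficient $\mu$ almost everywhere on $T_\cB$. The same is true for $\Phi$. Theorem~\ref{thm:rigid}, applied to $F_\infty\circ\Phi^{-1}$, shows that $F_\infty=\Phi$ on $T_\cB\supseteq S\cap\overline G$.
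\end{proof}

Finally, let $D$ be a hole of $S$, and let $\sigma$ and $\widetilde\sigma$ be the reflections in $\partial D$ and $f(\partial D)$. Then $S\cup\sigma(S)$ is a relative Schottky set in the region $(\Om\setminus D)\cup\sigma(\Om\setminus D)$. Extending $f$ by $\widetilde\sigma\circ f\circ\sigma$, and $F|(\Om\setminus D)$ likewise, gives a Schottky map on this set. We call it the {\em double of $f$ across $D$}. All points of $\partial D$ are buried in the doubled set. So it suffices to prove local statements about Schottky maps at buried points.

\section{Comparison with M\"obius transformations}\label{s:index}

\noindent
The Circle Index Lemma \cite[Lem.~2.2]{HS93} says the following. If $\gamma_1$ and $\gamma_2$ are positively oriented homeomorphic parametrizations of circles in $\C$, and $\gamma_1-\gamma_2$ does not vanish, then $\gamma_1-\gamma_2$ has non-negative winding number about $0$.

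We write a M\"obius transformation as $M=P/Q$, where $P$ and $Q$ are linearly independent polynomials of degree at most one. For a finite-valued map $\Phi$, the zeros of $Q\Phi-P$ are exactly the solutions of $\Phi=M$.

\begin{lemma}\label{lem:finite}
Let $G\sub\C$ be bounded and open, and let $D_1,\dots,D_m\sub G$ be pairwise disjoint open round disks. Let $\Phi$ be an orientation-preserving embedding of a neighborhood of $\overline G$ into $\C$ that maps each $D_j$ onto a round disk and is holomorphic on $W=G\setminus\bigcup_j\overline D_j$. If $\Phi\ne M$ on $\partial G$, then $\deg(Q\Phi-P,G)$ is at least the number of isolated solutions of $\Phi=M$ in $W$.
\end{lemma}

\begin{proof}
The finite values of $\Phi-M$ on the circles $\partial D_j$ lie on countably many rectifiable curves. Adding a suitable small constant to $M$ therefore removes all solutions on these circles. It preserves the degree and any given finite number of isolated solutions in $W$. The set $W$ then contributes its number of solutions, with multiplicity, to the degree. It remains to show that $\deg(Q\Phi-P,D)\ge0$ for $D=D_j$.

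If $\Phi(\overline D)\cup M(\overline D)=\oC$, then $M(\partial D)\sub\Phi(\overline D)$. By convexity $\Phi-M$ has winding number $1$ on $\partial D$, and the winding number of $Q$ is non-negative. Otherwise, choose $\zeta\in\C$ outside this union. Then
\[
\frac1{M-\zeta}-\frac1{\Phi-\zeta}=\frac{Q\Phi-P}{(\Phi-\zeta)(P-\zeta Q)}.
\]
The last denominator has no zeros on $\overline D$, and the Circle Index Lemma applies to the left-hand side.
\end{proof}

Now let $f$ be a Schottky map on $S$. If $G$ is admissible and $f\ne M$ on $\partial G$, we define
\[
\ind(f,M,G)=\deg(Qf-P,G).
\]
This equals $\deg(f-M,G)$ if $M$ has no pole in $\overline G$.

\begin{proposition}\label{prop:index}
We have $\ind(f,M,G)\ge0$. If $f=M$ at three distinct points of $S\cap G$, then $\ind(f,M,G)\ge3$.
\end{proposition}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:approx} and~\ref{lem:finite}. For the second, let $F_n$ be as in Lemma~\ref{lem:approx}, and put $W_n=G\setminus\bigcup_{B\in\cB_n}\overline B$. The three points lie in $\overline W_n$. Choosing points of $W_n$ sufficiently close to them, we find M\"obius transformations $M_n\to M$ that agree with $F_n$ at three points of $W_n$. For large $n$ we have $F_n\ne M_n$ on $\partial G$, and the corresponding degree is $\ind(f,M,G)$.

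The complement in $\C$ of finitely many disjoint closed disks is connected and unbounded. So each component of $W_n$ has a boundary point on $\partial G$, and $F_n-M_n$ cannot vanish identically on it. The three solutions are thus isolated, and Lemma~\ref{lem:finite} applies.
\end{proof}

For a triple $\tau$ of distinct points of $S$, let $M_\tau$ be the M\"obius transformation that agrees with $f$ on $\tau$. We write $\tau\to p$ if all three points tend to $p$. For sets of area zero, the conclusions about $f'$ in the next lemma are due to Merenkov \cite{Me12}.

\begin{lemma}\label{lem:C11}
If $\tau_k\to p\in S$, then $(M_{\tau_k})$ subconverges to a M\"obius transformation. The derivative $f'$ exists and vanishes nowhere. Each point of $S$ has a neighborhood in $S$ on which, for some constant $C$,
\begin{equation}\label{eq:C11}
|f[x,y]-f'(x)|\le C|x-y|\quad\text{and}\quad|f'(x)-f'(y)|\le2C|x-y|.
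\end{equation}
\end{lemma}

\begin{proof}
We may assume that $p$ is buried. Write $M_{\tau_k}=P_k/Q_k$ with coefficient vectors of norm one, and pass to a subsequence so that $(P_k,Q_k)\to(P,Q)\ne(0,0)$.

Suppose that $P$ and $Q$ are linearly dependent, say $P=\alpha\ell$ and $Q=\beta\ell$. Then $QF-P=\ell\cdot(\beta F-\alpha)$, and each factor has at most one zero. Among three admissible neighborhoods of $p$ with disjoint boundaries there is thus one, say $G$, whose boundary contains no zero. Each factor has degree at most $1$ on $G$. Hence $\ind(f,M_{\tau_k},G)\le2$ for large $k$, contradicting Proposition~\ref{prop:index}. This proves the first statement.

Every sublimit has the finite value $f(p)$ at $p$, and $f$ and $M_\tau$ have the same divided differences on $\tau$. It follows that near $p$ we have $|f[x,y,z]|\le C$ and $|f[x,y]|\ge1/C$ for some $C$. The first bound says that $|f[x,y]-f[x,z]|\le C|y-z|$. The remaining statements follow on letting $z\to x$.
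\end{proof}

\section{A transboundary mass distribution}\label{s:mass}

\noindent
In this section $f$ is a Schottky map on $S$, the point $0\in S$ is buried, $f(0)=0$, and $f'(0)=1$. Define
\[
g(z)=\frac1{f(z)}-\frac1z\quad\text{for } z\in S\setminus\{0\}.
\]
This function is locally Lipschitz. By \eqref{eq:C11} there are $s_0,C_0>0$ such that $\overline B(0,s_0)\sub\Om$ and
\begin{equation}\label{eq:gbound}
|g(z)|\le C_0,\quad|g'(z)|\le C_0/|z|\quad\text{for } z\in S,\ 0<|z|\le s_0.
\end{equation}

Let $r_i$ be the radius of $B_i$, and $d_i=\dist(0,B_i)>0$. For $a\notin g(\partial B_i)$ let $w_i(a)=\deg(g-a,B_i)$.

\begin{lemma}\label{lem:area}
For each $i\in I$ there is $c_i\in\C$ such that
\begin{equation}\label{eq:area}
\int_\C w_i\,dm_2\ge\frac{d_i(d_i+2r_i)}{4r_i}\int_{\partial B_i}|g(z)-c_i|^2\,\frac{|dz|}{|z|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Neither $\overline B_i$ nor $F(\overline B_i)$ contains $0$. So both $1/z$ and $1/f(z)$ run once around a circle in the positive direction as $z$ runs around $\partial B_i$. Write
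\[
1/z=o+Re^{\iu\theta},\qquad1/f(z)=\widetilde o+\widetilde Re^{\iu\phi},
\]
where $\theta$ and $\phi$ are Lipschitz functions of arclength that increase by $2\pi$. Put $c_i=\widetilde o-o$, $\psi=(\phi+\theta)/2$, and $\delta=(\phi-\theta)/2$. Then
\[
g-c_i=e^{\iu\psi}\bigl((\widetilde R-R)\cos\delta+\iu(\widetilde R+R)\sin\delta\bigr),
\]
and so
\[
\im\bigl(\overline{(g-c_i)}\,dg\bigr)=|g-c_i|^2\,d\psi+(\widetilde R^2-R^2)\,d\delta.
\]
The integral of the left-hand side is twice the signed area $\int w_i\,dm_2$. The integral of $d\delta$ is zero, and $d\psi\ge d\theta/2$. Finally, $d\theta=|dz|/(R|z|^2)$ and $R=r_i/(d_i(d_i+2r_i))$.
\end{proof}

We can now assign to each hole the weight
\[
\rho_i=\biggl(\int_\C w_i\,dm_2\biggr)^{1/2}.
\]
These weights, together with the density $|g'|$ on $S$, form a transboundary mass distribution. Its total mass near $0$ is finite, although \eqref{eq:gbound} alone would allow a logarithmic divergence.

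\begin{proposition}\label{prop:mass}
For $G_0=G(0,s_0)$ we have
\[
\int_{S\cap G_0}|g'|^2\,dm_2+\sum_{B_i\sub G_0}\rho_i^2<\infty.
\]
\end{proposition}

\begin{proof}
Let $N(a)$ be the number of solutions of $g=a$ in $(S\cap G_0)\setminus\{0\}$. By the area formula, the first term is $\int N\,dm_2$. The images under $g$ of $\partial G_0$, of the peripheral circles, and of the set $\{g'=0\}$ have area zero. Let $a$ lie outside these images, and put $M_a(z)=z/(1+az)$. On $S\setminus\{0\}$ we have
\[
(1+az)f(z)-z=-z\,f(z)\,(g(z)-a).
\]
The factors $z$ and $f$ have degree $1$ on $G_0$ and degree $0$ on each hole. Hence
\[
\ind(f,M_a,G_0)=2+\deg(g-a,G_0),\qquad\ind(f,M_a,B_i)=w_i(a)\ge0.
\]
Each solution $x$ of $g=a$ is buried and satisfies $g'(x)\ne0$. So $\ind(f,M_a,G(x,s))=1$ for small $s$.

Remove from $G_0$ the closures of finitely many holes and of finitely many such small sets $G(x,s)$. What remains is admissible, and its index is non-negative by Proposition~\ref{prop:index}. By additivity,
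\[
N(a)+\sum_{B_i\sub G_0}w_i(a)\le2+\deg(g-a,G_0).
\]
The left-hand side vanishes for $|a|>C_0$. The function $a\mapsto\deg(g-a,G_0)$ is integrable, by the area formula for a Lipschitz extension of $g|\partial G_0$. Integration over $\{|a|\le C_0\}$ gives the claim.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\noindent
For the moment we keep the setting of Section~\ref{s:mass}.

There is an absolute constant $\Lambda>1$ such that for every $t>0$ at most two holes meet both $\{|z|<t/\Lambda\}$ and $\{|z|>t\}$ (compare the remark after \cite[Lem.~8.5]{Bo}). Indeed, otherwise we could rescale by $\sqrt\Lambda/t$ and let $\Lambda\to\infty$ to obtain three disjoint open half-planes with $0$ on their boundaries. We call these holes the {\em bridges} at scale $t$.

\begin{lemma}\label{lem:scales}
There are $L\ge1$ and a sequence $t_k\to0$ such that one of the following alternatives holds.
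\begin{itemize}
\item[(I)] For each $k$, every hole $B_i$ that meets $\{|z|>t_k\}$ satisfies $d_i\ge t_k/L$.
\item[(II)] For each $k$ this is true with the exception of a single hole $D_k$. Moreover, $\dist(0,D_k)/t_k\to0$ and $\operatorname{diam}(D_k)/t_k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The hole $B_i$ is a bridge exactly for $t$ in the open interval $(\Lambda d_i,d_i+2r_i)$. If there were two bridges at all small scales, then this pair would be locally constant in $t$, and hence constant. This is impossible, since $d_i>0$. So there are scales $t_k\to0$ with at most one bridge.

If infinitely many of them have no bridge, we get (I). Otherwise, we may assume that there is a bridge $D_k$ for each $k$. If $\dist(0,D_k)/t_k$ is bounded below along a subsequence, we again get (I). If $\operatorname{diam}(D_k)/t_k$ is bounded along a subsequence, then $D_k\sub B(0,At_k)$ for a constant $A\ge1$, and (I) holds for the scales $At_k$ with $L=A\Lambda$. In the remaining case we have (II).
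\end{proof}

\begin{proposition}\label{prop:loops}
After passing to a subsequence of $(t_k)$, one can find $b\in\C$, Schottky maps $f_k$, each equal to $f$ or to a double of $f$, and neighborhoods $G_k$ of $0$ admissible for the domain of $f_k$, such that
\begin{equation}\label{eq:loops}
t_k/(2L)\le|z|\le4t_k\quad\text{and}\quad f_k(z)=z+bz^2+o(t_k^2)
\end{equation}
uniformly for $z\in\partial G_k$.
\end{proposition}

\begin{proof}
We write $t=t_k$ and assume that $k$ is large. Constants $C$ do not depend on $k$. In case (I) we put $D_k=\emptyset$. Let $A_k=\{t<|z|<2t\}$, and let $J_k$ index the holes other than $D_k$ that meet $A_k$. These holes lie in $G_0$, and each $i\in I$ belongs to only finitely many sets $J_k$. By Proposition~\ref{prop:mass},
\[
\eps_k^2:=\int_{S\cap A_k}|g'|^2\,dm_2+\sum_{i\in J_k}\rho_i^2\longrightarrow0.
\]

\smallskip\noindent
{\em Step 1. Estimates on the circles.} For $i\in J_k$ let $\ell_i=\min\{r_i,t\}$ and $\beta_i=\partial B_i\cap\overline B(0,3t)$. The set $\beta_i$ is an arc or a circle, and its length is between $\ell_i$ and $6\pi\ell_i$. The hole $B_i$ contains a disk of radius $\ell_i$ that lies in $B(0,4t)$, so
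\begin{equation}\label{eq:fat}
\sum_{i\in J_k}\ell_i^2\le16t^2.
\end{equation}
Since $d_i\ge t/L$, inequality \eqref{eq:area} gives
\begin{equation}\label{eq:L2}
\int_{\beta_i}|g-c_i|^2\,|dz|\le C\ell_i\rho_i^2.
\end{equation}

Let $u_i=\max_{\beta_i}|g-c_i|$. On $\beta_i$ we have $|g'|\le C_0L/t\le C/\ell_i$. So $|g-c_i|\ge u_i/2$ on a subarc of length at least $\ell_i\min\{u_i,1\}/C$, and \eqref{eq:L2} implies $u_i^2\min\{u_i,1\}\le C\eps_k^2$. Therefore
\begin{equation}\label{eq:sup}
\sup_{i\in J_k}u_i\to0\quad\text{as } k\to\infty.
\end{equation}

\smallskip\noindent
{\em Step 2. The length-area argument.} For $s\in(t,2t)$ let $\alpha_s=\partial B(0,s)\setminus D_k$. This is a circle or a closed arc. If $B_i$ meets $\alpha_s$, it does so in an open arc with endpoints $z_i^\pm\in\beta_i$. Extend $g|(S\cap\alpha_s)$ linearly in arclength over these arcs. The extension is Lipschitz, and its total variation is at most
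\[
V(s)=\int_{S\cap\alpha_s}|g'|\,|dz|+\sum_{B_i\cap\alpha_s\ne\emptyset}\bigl(|g(z_i^+)-c_i|+|g(z_i^-)-c_i|\bigr).
\]
The function $z\mapsto|z|$ is $1$-Lipschitz. So \eqref{eq:fat}, \eqref{eq:L2}, and the Cauchy--Schwarz inequality give
\begin{align*}
\int_t^{2t}V(s)\,ds&\le\int_{S\cap A_k}|g'|\,dm_2+\sum_{i\in J_k}\int_{\beta_i}|g-c_i|\,|dz|\\
&\le Ct\eps_k+C\sum_{i\in J_k}\ell_i\rho_i\le Ct\eps_k.
\end{align*}
Choose $s=s_k$ with $V(s)\le C\eps_k$. With both unions taken over the holes that meet $\alpha_s$, define
\[
U_k=B(0,s)\setminus\bigcup\overline B_i,\qquad E_k=(S\cap\alpha_s)\cup\bigcup\bigl(\partial B_i\cap\overline B(0,s)\bigr).
\]
Then $U_k$ is an open neighborhood of $0$, and
\[
\partial U_k\setminus D_k\sub E_k\sub S\cap\{t/L\le|z|\le2t\}.
\]
By \eqref{eq:sup} and the choice of $s$, the oscillation of $g$ on $E_k$ tends to $0$. Since $g$ is bounded, we can pass to a subsequence so that $g=-b+o(1)$ on $E_k$ for some $b\in\C$. Hence
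\begin{equation}\label{eq:onE}
f(z)=\frac z{1+zg(z)}=z+bz^2+o(t^2)\quad\text{on } E_k.
\end{equation}
In case (I) we take $f_k=f$ and $G_k=U_k$, and are done.

\smallskip\noindent
{\em Step 3. Removal of the bridge.} In case (II) let $f_k$ be the double of $f$ across $D_k$, let $\sigma$ be the reflection in $\partial D_k$, and put
\[
G_k=(U_k\setminus D_k)\cup\sigma(U_k\setminus D_k).
\]
This set is open, and $\partial G_k\sub E_k\cup\sigma(E_k)$. So it is admissible for the doubled set. The limit relations in (II) imply that $|\sigma(z)|/|z|\to1$ uniformly on $E_k$. It remains to extend \eqref{eq:onE} to $\sigma(E_k)$.

Let $q$ be the point of $\partial D_k$ closest to $0$, and consider
\[
g_k(z)=\frac{f'(q)}{f_k(z)-f(q)}-\frac1{z-q}.
\]
We have $|q|=o(t)$. So \eqref{eq:C11} gives $f'(q)=1+o(t)$ and $f(q)+f'(q)(z-q)=z+o(t^2)$ for $|z|\le4t$. It follows that for points with $|z|$ comparable to $t$, the relations
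\[
f_k(z)=z+bz^2+o(t^2)\quad\text{and}\quad g_k(z)=-b+o(1)
\]
are equivalent.

The maps $z\mapsto1/(z-q)$ and $\zeta\mapsto f'(q)/(\zeta-f(q))$ send $\partial D_k$ and $f(\partial D_k)$ to parallel lines. The reflections in these lines have the same linear part. Hence $g_k\circ\sigma=\Theta_k\circ g_k$ for a Euclidean isometry $\Theta_k$. The endpoints of $\alpha_s$ lie in $E_k$ and are fixed by $\sigma$, so $\Theta_k$ has a fixed point of the form $-b+o(1)$. Since $g_k=-b+o(1)$ on $E_k$, the same is true on $\sigma(E_k)$. This proves \eqref{eq:loops}.
\end{proof}

By Lemma~\ref{lem:ext}, Theorem~\ref{thm:C2} is a special case of the following statement.

\begin{theorem}\label{thm:main}
Every Schottky map $f\colon S\to\widetilde S$ is of class $C^2$. Moreover, $f[x,y,z]\to f''(p)/2$ as the distinct points $x,y,z\in S$ tend to $p\in S$.
\end{theorem}

\begin{proof}
We first show that the second divided differences have a limit at $p$. By doubling and by affine changes of coordinates we may assume that $p=0$ and that we are in the setting of Section~\ref{s:mass}. Let $b$, $f_k$, and $G_k$ be as in Proposition~\ref{prop:loops}.

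Suppose that $\tau_n\to0$ and that $M_{\tau_n}$ converges to a M\"obius transformation $M$. By \eqref{eq:C11} we have $M(0)=0$ and $M'(0)=1$. So $M(z)=z/(1-b'z)$ for some $b'\in\C$, and $f[\tau_n]=M_{\tau_n}[\tau_n]\to b'$. Assume that $b'\ne b$. By \eqref{eq:loops},
\[
f_k(z)-M(z)=(b-b'+o(1))\,z^2\quad\text{on }\partial G_k.
\]
Hence we can fix $k$ with $\ind(f_k,M,G_k)=2$. Then $\ind(f_k,M_{\tau_n},G_k)=2$ for large $n$. But $f_k=M_{\tau_n}$ on $\tau_n\sub G_k$, which contradicts Proposition~\ref{prop:index}. So $b'=b$, and Lemma~\ref{lem:C11} shows that $f[\tau]\to b$ as $\tau\to0$.

Thus $b(p)=\lim_{\tau\to p}f[\tau]$ exists for every $p\in S$, and this function is necessarily continuous. For $x\ne y$ we have
\[
\frac{f'(y)-f'(x)}{y-x}=\lim_{z\to x}f[x,y,z]+\lim_{z\to y}f[x,y,z].
\]
The right-hand side tends to $2b(p)$ as $x,y\to p$. Hence $f''=2b$.
\end{proof}

\section{Maps with three derivatives}\label{s:three}

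\begin{proof}[Proof of Theorem~\ref{thm:C3}]
The Schwarzian derivative
\[
\mathcal Sf=\frac{f'''}{f'}-\frac32\biggl(\frac{f''}{f'}\biggr)^2
\]
is continuous on $S$. Let $p\in S$. Since $S$ has empty interior and the closed holes are disjoint, there are holes $B(o_n,r_n)$ with $o_n\to p$ and $r_n\to0$. Fix four distinct points $\zeta_1,\dots,\zeta_4\in\partial\D$, and put $z_j=o_n+r_n\zeta_j$.

Integrating three times along $\partial B(o_n,r_n)$, we see that on this circle $f$ differs by $o(r_n^3)$ from its cubic Taylor polynomial at $z_1$. Hence for $j\ne l$,
\[
\log\frac{f[z_j,z_l]}{f'(z_1)}=\pi_n(z_j)+\pi_n(z_l)+\frac{\mathcal Sf(p)}6(z_j-z_1)(z_l-z_1)+o(r_n^2),
\]
where $\pi_n$ is a polynomial of degree at most two. It follows that
\[
\log\frac{f[z_1,z_3]\,f[z_2,z_4]}{f[z_1,z_4]\,f[z_2,z_3]}=\frac{\mathcal Sf(p)}6(\zeta_1-\zeta_2)(\zeta_3-\zeta_4)\,r_n^2+o(r_n^2).
\]
The quotient on the left is the cross-ratio of the points $f(z_j)$ divided by that of the points $z_j$. Both quadruples lie on circles, so the quotient is real, and it is close to $1$. Therefore $\mathcal Sf(p)(\zeta_1-\zeta_2)(\zeta_3-\zeta_4)$ is real. This remains true if we rotate the points $\zeta_j$, and so $\mathcal Sf(p)=0$.

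Thus $\mathcal Sf\equiv0$. Let $M$ be the M\"obius transformation with the same value and first two derivatives as $f$ at $p$. Along each short rectifiable path in $S$ starting at $p$, both $(f,f',f'')$ and $(M,M',M'')$ solve the system
\[
d(y_0,y_1,y_2)=\bigl(y_1,\,y_2,\,3y_2^2/(2y_1)\bigr)\,dz
\]
with the same initial value. Hence $f=M$ near $p$. Since $S$ is connected and has no isolated points, $f$ agrees with a single M\"obius transformation on $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
Let $S$ be a relative Schottky set of area zero in a Jordan region $\Om$, and let $E=\oC\setminus\overline\Om$. Mark four points on $\partial E$, and choose a quasiconformal self-map $\psi$ of $E$ that changes the modulus of this quadrilateral. Apply Proposition~\ref{prop:deform} to the holes of $S$, with $\mu$ equal to the Beltrami coefficient of $\psi$ on $E$ and to $0$ elsewhere. Normalize the resulting map $F$ by $F(\infty)=\infty$. Then $f=F|S$ is an orientation-preserving quasisymmetric map onto a relative Schottky set.

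Suppose that $f$ is the restriction of a M\"obius transformation $M$. Since $\partial\Om\sub\overline S$, the map $M^{-1}\circ F$ fixes $\partial E$ pointwise and preserves $E$. On $E$ it is the composition of $\psi$ with a conformal map. So $\psi$ preserves the modulus of our quadrilateral, a contradiction. By Theorem~\ref{thm:C3}, the map $f$ is not of class $C^3$.
\end{proof}

\section{Narrow necks}\label{s:necks}

\noindent
If two holes are allowed to touch, the second derivative can jump at the point of contact. We will prove Theorem~\ref{thm:sharp} by creating such jumps and then separating the holes very slightly.

Let $\chi$ be a smooth function with compact support in $B(0,3)$ and $\chi=1$ on $B(0,2)$. For small $\eps>0$ the map $F_0(z)=z+\eps\chi(z)z^2$ is quasiconformal. Fix such an $\eps$, and fix four points on $\partial\D$ whose cross-ratio is changed by $F_0$.

In this section a {\em configuration} is a finite family $\cB$ of pairwise disjoint open round disks with closures in $\D$. We denote by $F_\cB$ a map given by Proposition~\ref{prop:deform} for $\cB$ and the Beltrami coefficient of $F_0$, normalized to fix $3$, $4$, and $\infty$. It is holomorphic on $W_\cB=B(0,2)\setminus\bigcup_{B\in\cB}\overline B$. We call $\cB$ {\em good} if its disks have disjoint closures and $F_\cB$ changes the cross-ratio of our four points. The empty configuration is good.

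\begin{lemma}\label{lem:cont}
Let $\cB=\{B_1,\dots,B_m\}$ be a configuration. Suppose that the configurations $\cB_n$ consist of disks $B_{j,n}\to B_j$, $j=1,\dots,m$, and possibly of further disks whose largest radius tends to $0$. Then $F_{\cB_n}\to F_\cB$ uniformly on $T_\cB$ in the spherical metric.
\end{lemma}

\begin{proof}
Let $\Phi$ be a sublimit. It is quasiconformal, maps each $B_j$ onto a round disk, and has the Beltrami coefficient of $F_0$ outside $\overline\D$. By Theorem~\ref{thm:rigid}, applied to $\Phi\circ F_\cB^{-1}$, it suffices to show that $\bar\partial\Phi=0$ almost everywhere on $W_\cB$.

If not, then $\Phi$ is differentiable at some $z_0\in W_\cB$ with $|\partial\Phi(z_0)|>|\bar\partial\Phi(z_0)|>0$. Let $M(z)=\Phi(z_0)+\partial\Phi(z_0)(z-z_0)$. For a small disk $U$ centered at $z_0$, the function $\Phi-M$ has no zeros near $\partial U$, and $\deg(\Phi-M,U)=-1$. Obtain $U_n$ from $U$ by removing the closures of the disks in $\cB_n$ that meet $\partial U$. These disks are small, so $\deg(F_{\cB_n}-M,U_n)=-1$ for large $n$ in the subsequence. This contradicts Lemma~\ref{lem:finite}.
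\end{proof}

Let $q$ be a point on a circle and $t>0$ be small. Denote by $x_j$ the point of the circle at signed arclength $jt$ from $q$. For a function $\Phi$ on the circle put
\[
\Delta(\Phi,q,t)=\bigl|\Phi[q,x_1,x_2]-\Phi[q,x_{-1},x_{-2}]\bigr|.
\]

\begin{lemma}\label{lem:jump}
Let $\cB$ be good, $B\in\cB$, and let $\beta\sub\partial B$ be a non-empty open arc. Then there is $q\in\beta$ such that for every sufficiently small disk $D$ externally tangent to $B$ at $q$,
\[
\lim_{t\to0}\Delta(F_{\cB\cup\{D\}},q,t)>0.
\]
\end{lemma}

\begin{proof}
The map $F_\cB$ is not a M\"obius transformation on the region $W_\cB$, and by reflection it is conformal near $\partial B$. So we can choose $q\in\beta$ where its Schwarzian derivative does not vanish.

Let $A$ be a M\"obius transformation that maps $B$ onto the lower half-plane and $q$ to $\infty$. The disks in question are $D_h=A^{-1}(\{\im w>h\})$ for large $h$. Put $F_h=F_{\cB\cup\{D_h\}}$ and $F_\infty=F_\cB$. For large $h$ and for $h=\infty$ define
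\[
\varphi_h=A_h\circ F_h\circ A^{-1},
\]
where the M\"obius transformation $A_h$ is chosen so that $\varphi_h$ fixes $0$, $1$, and $\infty$. Then $\varphi_h$ is increasing on $\R$ and commutes with complex conjugation.

Choose $R$ so large that $A^{-1}$ maps $\{|w|>R/2,\ \im w>0\}$ into $W_\cB$. For $|w|>R/2$ we have
\[
\varphi_\infty(w)=\lambda w+b_0+b_1/w+\cdots,
\]
and $b_1\ne0$ by the choice of $q$. By Lemma~\ref{lem:cont} and symmetry, $\varphi_h\to\varphi_\infty$ uniformly on $\{|w|=R\}$. So for all large $h>R$,
\begin{equation}\label{eq:res}
\oint_{|w|=R}\varphi_h(w)\,dw\ne0.
\end{equation}

Fix such an $h$. The map $\varphi_h$ sends $\{\im w>h\}$ onto a half-plane $\{\im w>\lambda_hh\}$ with $\lambda_h>0$. Composing two reflections gives
\[
\varphi_h(w+2\iu h)=\varphi_h(w)+2\iu\lambda_hh.
\]
Moreover, $\varphi_h$ is conformal on $\{|w|>R/2,\ |\im w|<h\}$ and on $\{|\re w|>R\}$. In the coordinates $e^{\pi w/h}$ and $e^{\pi w/(\lambda_hh)}$ it induces a homeomorphism of $\C\setminus\{0\}$ that preserves both ends and is conformal near them. The singularities at $0$ and $\infty$ are removable. Hence $\varphi_h(w)-\lambda_hw$ tends uniformly to limits $a_\pm$ as $\re w\to\pm\infty$.

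Integrate this function over the boundary of a long rectangle with horizontal sides on the lines $\im w=\pm h$. These sides cancel by periodicity. In the limit, Cauchy's theorem gives
\[
2\iu h(a_+-a_-)=\oint_{|w|=R}\varphi_h(w)\,dw.
\]
So $a_+\ne a_-$ by \eqref{eq:res}.

The M\"obius transformations $M_\pm(z)=A_h^{-1}(\lambda_hA(z)+a_\pm)$ are therefore distinct. They have the same value and derivative at $q$, so $M_+''(q)\ne M_-''(q)$. On the two arcs of $\partial B$ that end at $q$ we have $F_h(z)=M_\pm(z)+o(|z-q|^2)$, respectively. Thus the limit in the statement is $|M_+''(q)-M_-''(q)|/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Starting with the empty one, we construct an increasing sequence of good configurations $\cB_n$. At each stage we have recorded finitely many strict inequalities, including the condition on the cross-ratio. They involve the values of $F_{\cB_n}$ at finitely many points of $\partial\D$ and of circles already chosen. We alternate between two operations.

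In the first, we add finitely many disks that cover at least half of the remaining area of $\D$, keeping all closures disjoint. If their radii are small enough, the recorded inequalities persist by Lemma~\ref{lem:cont}.

In the second, we are given an open arc $\beta$ on one of the circles and a number $N\in\N$. Add a tangent disk $D$ as in Lemma~\ref{lem:jump}, so small that its closure meets no other closed disk and the recorded inequalities persist. Since $\omega(t)\to0$, we can choose $t<1/N$ such that the arc of length $4t$ centered at $q$ lies in $\beta$ and the new map $\Phi$ satisfies
\begin{equation}\label{eq:record}
\Delta(\Phi,q,t)>N\omega(2t).
\end{equation}
Now replace $D$ by a slightly smaller concentric disk. By Lemma~\ref{lem:cont}, the result is a good configuration for which \eqref{eq:record} and the earlier inequalities hold. We record \eqref{eq:record}.

We schedule the operations so that the second is carried out for every disk that ever appears, every arc in a countable base for its boundary, and every $N$. Then $S=\D\setminus\bigcup_n\bigcup_{B\in\cB_n}B$ is a relative Schottky set of area zero. A sublimit $F$ of $(F_{\cB_n})$ is a quasiconformal homeomorphism of $\C$ that maps every hole onto a round disk. So $f=F|S$ is a map as in Theorem~\ref{thm:C2}, and it satisfies each inequality \eqref{eq:record} with $\ge$ in place of $>$.

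Suppose that $|f''(x)-f''(y)|\le C\omega(|x-y|)$ on some arc $\beta$, which we may take from the countable base. Integrating twice along $\beta$ shows that, within arclength $2t$ of $q$, the function $f$ differs from its quadratic Taylor polynomial at $q$ by at most $2Ct^2\omega(2t)$. Hence $\Delta(f,q,t)\le C'\omega(2t)$ whenever $t$ is small and the corresponding subarc lies in $\beta$, with $C'$ independent of $q$ and $t$. For large $N$ this contradicts \eqref{eq:record}.
\end{proof}

\end{document}
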